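# Extension of Operators from Nearly Weak$^*$-closed Subspaces of $\ell_1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that operators from a subspace $E$ of $\ell_1$ into $C(K)$ spaces extend to $\ell_1$ whenever an index $\eta(E)\in[0,1]$, which vanishes exactly when $E$ is weak$^*$-closed, is less than one. The best bounds for the extension constant are $1+\eta$ and $(1+\eta)/(1-\eta)$. It follows that the converse of the Johnson–Zippin theorem is false. A true converse is obtained for $\mathcal L_\infty$-valued operators, and an example shows that it does not hold for $C(K)$ spaces alone.

Mathematics Subject Classification. Primary 46B03, 46E15; Secondary 46B20, 46M18.

## 1. Introduction.

This paper asks which subspaces $E$ of $X=\ell_1$ have the following property. Scalars are real, and subspaces of Banach spaces are closed unless the context shows otherwise.

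**Extension Property (E.P.).** *Each operator $T$ from $E$ to a $C(K)$ space is the restriction of an operator $S$ from $X$ to that space.*

If one can always take $\|S\|\le\lambda\|T\|$, the pair $(E,X)$ has the $\lambda$-E.P. We write $\lambda(E)$ for the infimum of these $\lambda$.

Johnson and Zippin [JZ2] proved that $\lambda(E)\le3$ for weak$^*$-closed $E$. They deduced the E.P. whenever $\ell_1/E$ is isomorphic to the dual of a subspace of $c_0$. Kalton [Ka2] improved the bound to $\lambda(E)=1$ and showed that this value occurs only for weak$^*$-closed $E$ (see also [Wer]). Without the constants, the theorem of [JZ2] holds for all $\mathcal L_\infty$ range spaces and for no others [CMS].

The natural converse would say that the E.P. forces $\ell_1/E$ to be isomorphic to the dual of a subspace of $c_0$. Kalton [Ka1] proved this when $\ell_1/E$ has an unconditional finite dimensional decomposition. In general he showed that $\ell_1/E$ has a strong form of the Schur property. For other work on these quotients see [CM].

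Let $X=(\sum X_n)_1$, with each $X_n$ finite dimensional, be regarded as the dual of $(\sum X_n^*)_{c_0}$. For a subspace $E$ put
$$\eta(E)=\sup\{\operatorname{dist}(x,E):\ e_k\in E,\ e_k\to x\text{ weak}^*,\ \limsup\|e_k-x\|\le1\}.$$
Always $\eta(E)\le1$. By the Krein–Šmulian theorem, $\eta(E)=0$ if and only if $E$ is weak$^*$-closed. Our main result is that anything better than the trivial bound suffices for the E.P.

Call $Y$ *$\mu$-locally injective* if, for all finite dimensional $A\subset B$ and $\varepsilon>0$, each operator $u:A\to Y$ extends to $B$ with norm at most $(\mu+\varepsilon)\|u\|$. An $\mathcal L_{\infty,\mu}$-space has this property, and a space with this property is an $\mathcal L_\infty$-space [LR]. For $C(K)$ spaces and other isometric $L_1$-preduals one can take $\mu=1$.

**Theorem 1.** *Let $E$ be a subspace of $X=(\sum X_n)_1$ and let $\eta=\eta(E)$.*

*(a) If $Y$ is $\mu$-locally injective, $\mu\eta<1$ and $\varepsilon>0$, then every $T:E\to Y$ has an extension $S:X\to Y$ with*
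$$\|S\|\le\Big(\frac{\mu(1+\eta)}{1-\mu\eta}+\varepsilon\Big)\|T\|.$$

*(b) We have*
$$1+\eta\le\lambda(E)\le\frac{1+\eta}{1-\eta}.$$
*For every $\eta\in[0,1)$, each of the two bounds is attained by a subspace of $\ell_1$.*

Both halves of Kalton's theorem are contained in (b), and the proof does not use them. The new subspaces reach well beyond the automorphic images of weak$^*$-closed ones.

**Corollary 1.1.** *For each $\varepsilon>0$ there is $F\subset\ell_1$ with the $(1+\varepsilon)$-E.P. such that $\ell_1/F$ is an $\mathcal L_\infty$-space which does not embed into any separable dual space.*

So the converse stated above is false. Since separable $\mathcal L_\infty$-spaces have bases [JRZ], it is false even for quotients with a basis. The correct converse is the following.

**Theorem 2.** *For a subspace $E$ of $\ell_1$ and $\mu\ge1$, the following are equivalent.*

*(i) For some $\nu>\mu$, every operator from $E$ into a $\nu$-locally injective space extends to $\ell_1$.*

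*(ii) $\ell_1/E$ is isomorphic to a complemented subspace of $\ell_1/F$ for some $F$ with $\eta(F)<1/\mu$.*

In particular, all $\mathcal L_\infty$-valued operators on $E$ extend if and only if $\eta(F)$ in (ii) can be made arbitrarily small. One would next expect (ii) with $\mu=1$ to characterize the E.P. itself. By Theorem 1(b) it does hold when $\lambda(E)<2$, but it fails in general.

**Theorem 3.** *There are a subspace $E$ of $\ell_1$ with the E.P. and an operator from $E$ into a separable isometric $L_1$-predual which has no extension to $\ell_1$. Consequently $\ell_1/E$ is not isomorphic to a complemented subspace of any $\ell_1/F$ with $\eta(F)<1$.*

We do not obtain an isomorphic description of the quotients for which the E.P. alone holds. We show in Section 6 that they have the Radon–Nikodým property.

The averaging in the proof of Theorem 1 develops an idea from Step 2 of [JZ2]. Theorem 2 uses the construction of Bourgain and Pisier [BP]. In Theorem 3 the quotient is a space of Bourgain–Delbaen type [BD], and the range space is in the spirit of [BL].

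## 2. Preliminaries.

Write $X(n,m]=X_{n+1}+\dots+X_m$, $Z_n=X(0,n]$ and $E_n=E\cap Z_n$. Let $P_n$ be the natural projection onto $Z_n$. The norm of an operator on $X$ is the supremum of its norms on the $X_n$. If $x_k\to x$ weak$^*$, then $\|x_k\|-\|x_k-x\|\to\|x\|$.

We use two known facts. The first is the criterion of Zippin [Zip]: *$(E,X)$ has the $\lambda$-E.P. if and only if there is a weak$^*$-continuous map $s:\operatorname{Ball}E^*\to\lambda\operatorname{Ball}X^*$ with $s(e^*)|_E=e^*$.* The second is a case of Lemma 3.2 of [JZ2].

**Lemma 2.1.** *For each $\delta>0$ there is a weak$^*$-continuous automorphism $U$ of $X$ with $\|I-U\|<\delta$ such that the finitely supported vectors of $UE$ are dense in $UE$.*

Upper bounds for $\eta(E)$ come from the next observation.

**Lemma 2.2.** *If the functionals $g\in\operatorname{Ball}E^\perp$ with $\limsup_n\|g|_{X_n}\|\le\theta$ are weak$^*$-dense in $\operatorname{Ball}E^\perp$, then $\eta(E)\le\theta$.*

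**Proof.** Let $e_k$ and $x$ be as in the definition of $\eta(E)$. Since $\|P_n(x-e_k)\|\to0$ for every $n$, each such $g$ satisfies $g(x)=\lim_kg(x-e_k)\le\theta$. Take the supremum over $g$. ∎

**Lemma 2.3.** *Suppose $\ell_1/E$ is isomorphic to a complemented subspace of $\ell_1/F$. If all operators from $F$ to $Y$ extend to $\ell_1$, then so do all operators from $E$ to $Y$.*

**Proof.** Take $J:\ell_1/E\to\ell_1/F$ and $P:\ell_1/F\to\ell_1/E$ with $PJ=I$, and lift them to operators $\tilde J,\tilde P$ on $\ell_1$. Then $\tilde JE\subset F$, $\tilde PF\subset E$ and $(I-\tilde P\tilde J)\ell_1\subset E$. Given $T:E\to Y$, let $S$ extend $T\tilde P|_F$. Then $S\tilde J+T(I-\tilde P\tilde J)$ extends $T$. ∎

If the $X_n$ are polyhedral, the sum of quotient maps $\ell_1^{m_n}\to X_n$ is a quotient map $R:\ell_1\to X$. We call $R$ a *block quotient map*. Its kernel is weak$^*$-closed, $\ell_1/R^{-1}E=X/E$, and the hypothesis of Lemma 2.2 passes from $E$ to $R^{-1}E$.

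## 3. Proof of Theorem 1.

The first three steps prove (a), and hence the upper bound in (b).

For $U$ as in Lemma 2.1 we have $\eta(UE)\le\|U\|\|U^{-1}\|\eta(E)$. So we may assume that $\bigcup E_n$ is dense in $E$. Let $\|T\|=1$, and fix $\theta>\eta$ and $\nu>\mu$ with $\nu\theta<1$.

**Step 1.** *For each $n$ there is $m=m(n)>n$ such that, whenever $h\in Z_n$, $P_nx=0$ and $h+x\in E$,*
$$\operatorname{dist}(h,E_m)\le2\|P_mx\|+\theta\|(I-P_m)x\|.$$

**Proof.** Otherwise, for every $m>n$ there are such vectors $h_m,x_m$ with
$$1=\operatorname{dist}(h_m,E_m)>2\|P_mx_m\|+\theta\|(I-P_m)x_m\|.$$
The $x_m$ are bounded. The distance to $E$ is a norm on the finite dimensional space $Z_n/E_n$. Hence, after subtracting elements of $E_n$, we may assume that the $h_m$ are bounded too.

Pass to a subsequence for which $h_m\to h$, $x_m\to x$ weak$^*$, and $\|x_m-x\|\to t$. By density, $\operatorname{dist}(h,E)=1$. Since $\operatorname{dist}(h+x,E)\le\eta t$, we get $1\le\|x\|+\eta t$. On the other hand,
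$$1\ge\liminf\big(\theta\|x_m\|+(2-\theta)\|P_mx_m\|\big)\ge2\|x\|+\theta t.$$
The two inequalities force $x=0$ and $t=0$, which contradicts the first of them. ∎

Call $S:Z_l\to Y$ a *partial extension* if $S=T$ on $E_l$.

**Step 2.** *Let $m=m(n)\le l\le l'$, and let $S$ be a partial extension on $Z_l$ with $\|S\|\le M$. There is a partial extension $S'$ on $Z_{l'}$ which equals $S$ on $Z_n$ and has norm at most*
$$C=\nu(3+2M)\ \text{ on }X(n,m],\qquad M'=\nu\big(1+\theta(1+M)\big)\ \text{ on }X(m,l'].$$

**Proof.** Let $V$ consist of those $x\in X(n,l']$ for which $h+x\in E$ for some $h\in Z_n$. Put $ux=T(h+x)-Sh$. This does not depend on $h$, because $S=T$ on $E_n$.

Choose $r\in h+E_m$ of least norm. Since $S=T$ on $E_m$, we have $ux=T(r+x)-Sr$. By Step 1,
$$\|ux\|\le\|x\|+(1+M)\|r\|\le(3+2M)\|P_mx\|+\big(1+\theta(1+M)\big)\|(I-P_m)x\|.$$
The right side is a norm on $X(n,l']$. Extend $u$ to an operator on $X(n,l']$ of norm at most $\nu$ for this norm, and use it to define $S'$ there. ∎

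**Step 3.** *If $M>\nu(1+\theta)/(1-\nu\theta)$, then $T$ has an extension of norm at most $M$.*

**Proof.** The assumption says that $M'<M$. Choose $N$ with $M'+C/N\le M$, and put $n_0=1$, $n_{i+1}=m(n_i)$. We construct partial extensions $S_j$ on $Z_{n_{(j+1)N}}$, $j\ge0$, such that

- $\|S_j\|\le M$;
- $S_j$ has norm at most $M'$ on $X(n_{jN},n_{(j+1)N}]$;
- $S_{j+1}=S_j$ on $Z_{n_{jN}}$.

Let $S_0$ be any partial extension of norm at most $\nu\le M'$. Given $S_j$, apply Step 2 with $n=n_i$ and $l'=n_{(j+2)N}$ for each $i$ with $jN\le i<(j+1)N$. Let $S_{j+1}$ be the average of the resulting $N$ operators.

All of them equal $S_j$ on $Z_{n_{jN}}$, and all have norm at most $M'$ beyond $n_{(j+1)N}$. Consider an intermediate block $X(n_k,n_{k+1}]$. The operators with $i>k$ equal $S_j$ there, so they have norm at most $M'$. Those with $i<k$ have norm at most $M'$ by Step 2. The remaining one has norm at most $C$. So the average has norm at most $M$ on the block, and the induction is complete.

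The $S_j$ stabilize on each $Z_n$. Their limit has norm at most $M$ and agrees with $T$ on $\bigcup E_n$. ∎

Letting $\theta\downarrow\eta$ and $\nu\downarrow\mu$ proves (a).

**Step 4.** $\lambda(E)\ge1+\eta(E)$.

**Proof.** Let $e_k\in E$ tend weak$^*$ to $x\notin E$, with $\|e_k-x\|\to t\le1$. Put $d=\operatorname{dist}(x,E)$, and choose $f\in\operatorname{Ball}E^\perp$ with $f(x)=d$.

Choose $n_k\to\infty$ with $\|P_{n_k}(e_k-x)\|\to0$. Choose $g_k\in\operatorname{Ball}X^*$, vanishing on $Z_{n_k}$, with $g_k(e_k-x)\to t$. The functionals $\phi_k=fP_{n_k}+g_k$ have norm at most one and tend weak$^*$ to $f$. Also $\phi_k(e_k)\to d+t$.

Thus $Te=(\phi_1e,-\phi_1e,\phi_2e,-\phi_2e,\dots)$ defines a contraction from $E$ into $c$. Let $S:X\to c$ extend $T$, and let $\psi_k^\pm$ be the coordinates of $S$ which extend $\pm\phi_k|_E$. Then $(\psi_k^+-\psi_k^-)(x)\to0$, so
$$(\psi_k^+-\psi_k^-)(e_k-x)\to2(d+t).$$
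Hence $\|S\|\ge(d+t)/t\ge1+d$. ∎

**Step 5.** *Both bounds in (b) are attained.*

**Proof.** Let $0\le\eta<1$. For the lower bound, let $E=\ker f$ with $f=(1,\eta,\eta,\dots)$. The vectors $e_n-\eta e_1$ show that $\eta(E)\ge\eta$. The projection $x\mapsto x-f(x)e_1$ shows that $\lambda(E)\le1+\eta$. By Step 4 both are equalities.

For the upper bound, let $\Lambda$ be the set of finite sequences of pairs $(n,i)$ with $1\le i\le n$. Write $\alpha(n,i)$ for $\alpha$ followed by $(n,i)$. Let $E\subset\ell_1(\Lambda)$ be the closed span of the vectors
$$\frac1n\sum_{i=1}^ne_{\alpha(n,i)}-\eta e_\alpha\qquad(\alpha\in\Lambda,\ n\ge1).$$
Given $f\in\operatorname{Ball}E^\perp$, keep its values on the sequences whose length and entries are at most $N$. Continue elsewhere by the rule $g(\alpha(n,i))=\eta g(\alpha)$. Then $g\in\operatorname{Ball}E^\perp$, and $|g|\le\eta$ off a finite set. By Lemma 2.2, $\eta(E)\le\eta$.

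Suppose $E$ has the $\lambda$-E.P., and let $s$ be as in Zippin's criterion. We may take $s$ odd. For $\phi\in\operatorname{Ball}\ell_\infty(\Lambda)$ put
$$D(\phi)=s(\phi|_E)-\phi\in E^\perp,\qquad\delta=\sup_{\phi,\alpha}D(\phi)(\alpha).$$
Choose $\phi$ and $\alpha$ with $D(\phi)(\alpha)>\delta-\varepsilon$. For $i\le n$ define $\phi_{n,i}$ by changing $\phi$ as follows. Give it the value $-1$ at $\alpha(n,i)$ and the value $1$ at the other points $\alpha(n,j)$. At a point $k$ generations beyond $\alpha(n,j)$, give it $\eta^k$ times its value at $\alpha(n,j)$.

For fixed $n$ the $\phi_{n,i}$ have the same restriction to $E$. Let $\psi_n$ be the image of this restriction under $s$. Since $\phi_{n,1}\to\phi$ weak$^*$, for large $n$ we have
$$\frac1n\sum_j\psi_n(\alpha(n,j))=1-\frac2n+\eta D(\phi_{n,1})(\alpha)\ge1+\eta\delta-2\varepsilon.$$
Choose $i$ for which $\psi_n(\alpha(n,i))$ is at least this average. Then $\lambda\ge1+\eta\delta-2\varepsilon$, and
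$$\delta\ge D(\phi_{n,i})(\alpha(n,i))\ge2+\eta\delta-2\varepsilon.$$
Hence $\delta\ge2/(1-\eta)$ and $\lambda\ge(1+\eta)/(1-\eta)$. Together with (a), this gives $\eta(E)=\eta$ and $\lambda(E)=(1+\eta)/(1-\eta)$. ∎

## 4. Proof of Theorem 2.

That (ii) implies (i) follows from Theorem 1(a) and Lemma 2.3. For the converse we carry out the construction of [BP] over $E$ and estimate the index of the space of relations. By Lemma 2.1 we may assume that the space $V_0$ of finitely supported vectors of $E$ is dense in $E$.

**Lemma 4.1.** *Let $0<\theta<1$. There are finite dimensional polyhedral spaces $B_k$ and a subspace $F$ of $E\oplus_1(\sum B_k)_1$ with the following properties.*

*(a) $Y=(E\oplus_1(\sum B_k)_1)/F$ is $\theta^{-1}$-locally injective, and $E$ embeds isometrically in $Y$ by the natural map.*

*(b) As a subspace of $X=\ell_1\oplus_1(\sum B_k)_1$, $F$ satisfies the hypothesis of Lemma 2.2.*

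**Proof.** We define $V_k=V_0\oplus_1B_1\oplus_1\dots\oplus_1B_k$, finite dimensional subspaces $F_k\subset V_k$, and $Y_k=V_k/F_k$, starting from $F_0=0$. At stage $k$ choose a pair $A_k\subset B_k$ and an operator $u_k:A_k\to Y_{k-1}$ with $\|u_k\|\le\theta$. Put
$$F_k=\{a-v:\ a\in A_k,\ v\in V_{k-1},\ v+F_{k-1}=u_ka\}.$$
Since $\|u_k\|\le1$, the natural map $Y_{k-1}\to Y_k$ is isometric. The natural contraction $B_k\to Y_k$ extends $u_k$. Let $F$ be the closure of $\bigcup F_k$, so that $Y$ is the completion of $\bigcup Y_k$.

There are countably many pairs $\mathbb R^{d'}\subset\mathbb R^d$ with a rational polyhedral norm. For each such pair and each $j$, fix a countable dense set of operators $\mathbb R^{d'}\to Y_j$ of norm at most $\theta$. Arrange that each of these operators is used at some later stage.

Every finite dimensional pair $A\subset B$ is almost isometric to one of the pairs above. So for any $u:A\to Y$ and $\varepsilon>0$ there is $\tilde u:B\to Y$ with
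$$\|\tilde u\|\le(\theta^{-1}+\varepsilon)\|u\|,\qquad\|\tilde u|_A-u\|\le\varepsilon\|u\|.$$
Applying this to the successive errors and summing proves (a).

For (b), let $f\in\operatorname{Ball}F^\perp$ and fix $k$. Choose $n\ge k$ so that the elements of $F_k$ involve only the first $n$ coordinates of $\ell_1$. Let $g$ agree with $f$ on these coordinates and on $B_1,\dots,B_k$, and let it vanish on the other coordinates of $\ell_1$. Then $g$ annihilates $F_k$.

Suppose $j>k$ and $g$ has been defined through $B_{j-1}$, has norm at most one, and annihilates $F_{j-1}$. Define $g$ on $B_j$ as a Hahn–Banach extension of $g\circ u_j$. It has norm at most $\theta$ there, and it annihilates $F_j$. The resulting functionals tend weak$^*$ to $f$ as $k\to\infty$. ∎

Now assume (i), and apply the lemma with $\theta=1/\nu$. Put $W=X/F$, which contains $Y$, and let $\iota:\ell_1\to W$ be the natural map. By (i), $\iota|_E$ extends to an operator $S:\ell_1\to Y$. Then $\iota-S$ induces an operator $J:\ell_1/E\to W$.

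The projection of $X$ onto $\ell_1$ induces $P:W\to\ell_1/E$. This operator vanishes on $Y$, so $PJ=I$. Finally, if $R$ is a block quotient map onto $X$, then $W=\ell_1/R^{-1}F$ and $\eta(R^{-1}F)\le\theta<1/\mu$. This proves (ii). ∎

**Proof of Corollary 1.1.** Apply Lemma 4.1 with $E=\ell_1$ and with $\theta$ so small that $(1+\theta)/(1-\theta)<1+\varepsilon$. By Theorem 1, $R^{-1}F$ has the $(1+\varepsilon)$-E.P. Its quotient is $Y$, which is locally injective and contains $\ell_1$.

Suppose $Y$ is contained in a separable dual $Z^*$. Embed $\ell_1$ in $\ell_\infty$. By local injectivity and weak$^*$ compactness, the inclusion $\ell_1\to Z^*$ extends to $\ell_\infty$. This is impossible, since every operator from $\ell_\infty$ into a separable space is weakly compact by Grothendieck's theorem. ∎

## 5. Proof of Theorem 3.

We first construct the subspace and show that it has the E.P. We then show that the extension of operators into a certain $L_1$-predual would produce arbitrarily deep systems of measures with uniform bounds. The last two steps show that such systems cannot exist.

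Fix $b=1/10$ and $\varepsilon_k=2^{-k-2}b$. We define finite sets $\Gamma_k$, which form the levels of a tree, and linear maps $p:\ell_1(\Gamma_{k+1})\to\ell_1(\Gamma_k)$. For $j\le k$ we use two maps from $\ell_1(\Gamma_k)$ to $\ell_1(\Gamma_j)$. The map $p_j$ is the composition of the maps $p$. The map $q_j$ sends the unit vector $\delta_\gamma$ to the unit vector at the ancestor of $\gamma$ in $\Gamma_j$. We shall have
$$\|p_j-q_j\|\le b\quad\text{on }\ell_1(\Gamma_k),\qquad j\le k.\tag{1}$$

Let $\Gamma_1$ be a single point. For $\gamma\in\Gamma_k$ consider the compact set
$$C_\gamma=\{w\in\ell_1(\Gamma_k):\ \|p_jw-q_j\delta_\gamma\|\le b\text{ for all }j\le k\}.$$
It contains $\delta_\gamma$, by (1). For each $w$ in a finite $\varepsilon_k/2$-net of $C_\gamma$, give $\gamma$ a child $\gamma'$ with $p\delta_{\gamma'}=w$. Give $\gamma$ three further children $\gamma^0,\gamma^+,\gamma^-$, whose unit vectors $p$ sends to $\delta_\gamma$. This defines $\Gamma_{k+1}$ and preserves (1).

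Let $X=(\sum\ell_\infty(\Gamma_k))_1$, with inclusions $\iota_k$. Let $E$ be the closed span of the vectors $\iota_kx-\iota_{k+1}p^*x$, where $k\ge1$ and $x\in\ell_\infty(\Gamma_k)$. Thus $E^\perp$ consists of the bounded sequences $(w_k)$ with $w_k\in\ell_1(\Gamma_k)$ and $pw_{k+1}=w_k$.

It is enough to prove the first assertion of the theorem for $(E,X)$. Indeed, let $R$ be a block quotient map onto $X$. An operator from $R^{-1}E$ to $C(K)$ can be extended from $\ker R$ by Theorem 1, and the difference factors through $E$. So the E.P. passes to $R^{-1}E$. Also, an extension of $TR|_{R^{-1}E}$ to $\ell_1$ induces an extension of $T$ to $X$. The second assertion then follows from Theorem 2.

**Step 1.** *$(E,X)$ has the E.P.*

**Proof.** Every $C(K)$-valued operator on $E$ factors through $C(\operatorname{Ball}E^*)$. By Milutin's theorem it therefore suffices to treat a contraction $T:E\to C(\Delta)$, where $\Delta$ is the Cantor set.

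Let the continuous function $t_k:\Delta\to\ell_1(\Gamma_k)$ represent the operator $x\mapsto T(\iota_kx-\iota_{k+1}p^*x)$. Telescoping and using (1), we get pointwise
$$\Big\|\sum_{i=j}^kp_jt_i\Big\|\le2+b\le3.$$
We need uniformly bounded continuous functions $s_k:\Delta\to\ell_1(\Gamma_k)$ with $s_k-ps_{k+1}=t_k$.

Put $\lambda=6/b$. We choose locally constant maps $\gamma_k:\Delta\to\Gamma_k$, with $\gamma_{k+1}$ a child of $\gamma_k$, so that
$$r_k=p\delta_{\gamma_{k+1}}-\delta_{\gamma_k}+t_k/\lambda\qquad\text{satisfies}\qquad\|r_k\|\le\varepsilon_k.$$
Suppose $\gamma_1,\dots,\gamma_k$ have been chosen, and let $w=\delta_{\gamma_k}-t_k/\lambda$. For $j\le k$,
$$p_jw-\delta_{\gamma_j}=\sum_{i=j}^{k-1}p_jr_i-\frac1\lambda\sum_{i=j}^kp_jt_i.$$
This has norm at most $(1+b)b/4+b/2\le b$. So $w\in C_{\gamma_k}$ at every point of $\Delta$. Since $w$ is continuous, a suitable $\gamma_{k+1}$ can be chosen constant on each set of a fine clopen partition.

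The functions $s_k=\lambda\big(\delta_{\gamma_k}+\sum_{i\ge k}p_kr_i\big)$ are as required. ∎

Let $\sigma_1$ be the root and $\sigma_{k+1}=\sigma_k^0$. For $n\ge2$ define $f^n=(f^n_k)_k\in E^\perp$ as follows. Put $f^n_k=0$ for $k<n$ and
$$f^n_n=\delta_{\sigma_{n-1}^+}-\delta_{\sigma_{n-1}^-}.$$
Obtain $f^n_{k+1}$ from $f^n_k$, for $k\ge n$, by replacing each $\delta_\gamma$ with $\delta_{\gamma^0}$. Then $\|f^n_k\|\le2$. Let $G_n$ consist of $\sigma_{n-1}^+$, $\sigma_{n-1}^-$ and their descendants. The sets $G_n$ are pairwise disjoint.

Let $L$ be a set of $2^d$ positive integers. If $d\ge1$, let $L_-$ and $L_+$ be its lower and upper halves. The *nodes* of $L$ are $L$ itself and the nodes of $L_-$ and $L_+$; a singleton has no nodes. Thus each element of $L$ lies in $d$ nodes.

**Definition.** An *$(M,m)$-system of depth $d$* consists of such a set $L$, distinct integers $n(I)$ with $2\le n(I)\le\min I$ for the nodes $I$, and vectors $\rho^I_t\in\ell_1(\Gamma_t)$ for $t\in I$. We require that, for $t<u$ in $I$,
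$$p_t\rho^I_u-\rho^I_t=\begin{cases}f^{n(I)}_t&\text{if }t\in I_-\text{ and }u\in I_+,\\0&\text{otherwise,}\end{cases}\tag{2}$$
and that
$$\|\rho^I_t\|\le m,\qquad\|H_t\|\le M,\qquad\text{where }H_t=\max_{I\ni t}|\rho^I_t|.$$
The maximum is taken pointwise on $\Gamma_t$.

**Step 2.** *There is a separable isometric $L_1$-predual $Y$ with the following property. If all operators from $E$ to $Y$ extend to $X$, then for some $M$ there are $(M,M)$-systems of every depth.*

**Proof.** Fix $d$, and consider the nodes of $\{1,\dots,2^d\}$. Let $\Omega_l$ be the set of choices of signs $\omega=(\omega_I)$ indexed by the nodes containing $l$.

Suppose $i\le l$, $\omega\in\Omega_l$, and $y$ is a function on $\Omega_i$. Let $\mathbb E_\omega y$ be the mean of $y$ over the elements of $\Omega_i$ which agree with $\omega$ on the nodes containing both $i$ and $l$. Since nodes are intervals, averaging from $i$ to $j$ and then from $j$ to $l$ is the same as averaging from $i$ to $l$.

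A *state* is a pair $(\bar n,\omega)$, where $\bar n=(n_1<\dots<n_l)$ is a sequence of positive integers, $1\le l\le2^d$, and $\omega\in\Omega_l$. For a function $y$ on the states put
$$(\Pi_ry)(\bar n,\omega)=\mathbb E_\omega\,y((n_1,\dots,n_i),\cdot),$$
where $i$ is the last index with $n_i\le r$. The value is $0$ if there is no such index.

On bounded scalar functions the $\Pi_r$ are contractive projections. Their ranges increase, and each is isometric to a finite dimensional $\ell_\infty$ space. So the closure $Y_d$ of the union of the ranges is an isometric $L_1$-predual. Every $y\in Y_d$ satisfies
$$\lim_{n\to\infty}y((\bar n,n),\omega)=\mathbb E_\omega\,y(\bar n,\cdot).\tag{3}$$
Let $Y=(\sum Y_d)_{c_0}$. If all operators from $E$ to $Y$ extend, the open mapping theorem gives $C$ such that each $T:E\to Y_d$ has an extension of norm at most $C\|T\|$, for every $d$.

For a state of length $l$ and a node $I$ with $\min I\le l$, put $n(I)=n_{\min I}+\log_2|I|$. Define
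$$A(\bar n,\omega)=\sum_{I:\ l\in I_+}\omega_If^{n(I)}\in E^\perp,\qquad\phi_k=\Pi_{k-1}A_k-A_k,$$
where $A_k$ is the $k$-th coordinate of $A$.

Let $i$ be the last index with $n_i<k$, or $0$ if there is none. Then $-\phi_k(\bar n,\omega)$ is the sum of the terms $\omega_If^{n(I)}_k$ with $l\in I_+$ and $i\notin I_+$. At most one of these nodes has $i\in I_-$. The others have $\min I>i$, hence $n(I)>k$ and $f^{n(I)}_k=0$. So $\phi=(\phi_k)$ takes its values in $2\operatorname{Ball}X^*$.

For $e\in E$ let $Te$ be the function $\langle\phi(\cdot),e\rangle$ on the states. If $e=(e_k)$ is finitely supported, then $Te=\sum_k\langle\Pi_{k-1}A_k,e_k\rangle\in Y_d$, because $A$ annihilates $E$. By density, $T$ maps $E$ into $Y_d$, and $\|T\|\le2$.

Let the $X^*$-valued function $\psi$ on the states represent an extension of $T$ of norm at most $2C$. Then $D=\psi-\phi$ takes its values in $E^\perp$ and is bounded by $M_0=2C+2$. The functions $\psi_k$ and $\Pi_{k-1}A_k$ satisfy (3). Hence, for $\bar n$ of length $l<2^d$ and every $k$,
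$$\lim_{n\to\infty}D_k((\bar n,n),\omega)=\mathbb E_\omega D_k(\bar n,\cdot)+\omega_Jf^{n(J)}_k,\tag{4}$$
where $J$ is the node with $l\in J_-$ and $l+1\in J_+$.

Given $\varepsilon>0$, choose $n_1,n_2,\dots,n_{2^d}$ successively. Put $t_l=n_l+d$, and take $n_{l+1}>t_l$ so large that (4) holds within $\varepsilon$ for $k=t_l$, $n=n_{l+1}$ and all $\omega$. Identify $L=\{t_1,\dots,t_{2^d}\}$ with $\{1,\dots,2^d\}$. For $l\in I$, let $\rho^I_{t_l}$ be the mean over $\omega\in\Omega_l$ of
$$\omega_I\,D_{t_l}((n_1,\dots,n_l),\omega).$$
The vectors $|\rho^I_{t_l}|$ are all dominated by the mean of $|D_{t_l}|$, which has norm at most $M_0$. By (4), condition (2) holds within $\varepsilon$ for consecutive elements of $I$.

For each $I$ keep $\rho^I_{\max I}$, and redefine the other $\rho^I_t$ by (2). Each vector changes by at most $2^{d+1}\varepsilon$. For small $\varepsilon$ we obtain an $(M_0+1,M_0+1)$-system. ∎

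**Step 3.** *If there are $(M,m)$-systems of every depth, then for some $M'$ there are $(M',m/3+2)$-systems of every depth.*

**Proof.** Call a set $L'\subset L$ of $2^d$ elements a *subtree of depth $d$* if for each node $I'$ of $L'$ there is a node $I$ of $L$ with $I'_-\subset I_-$ and $I'_+\subset I_+$. We say that $I'$ *comes from* $I$. A system on $L$ restricts to a system on $L'$.

Let $\operatorname{rk}A$ be the greatest depth of a subtree contained in $A\subset L$, with $\operatorname{rk}\emptyset=-1$. We use the familiar inequality
$$\operatorname{rk}(A\cup B)\le\operatorname{rk}A+\operatorname{rk}B+1.\tag{5}$$
It holds because a red–blue colouring of a tree of depth $r+s$ has a red subtree of depth $r$ or a blue one of depth $s$. This is clear if $r=0$, and otherwise follows by induction on $r$, applied to the two halves.

Let $A\subset L$, and let $\xi\ge0$ lie in $\ell_1(\Gamma_l)$ for some $l\ge\max A$. Call $t\in A\cap I$ *bad for $I$* if
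$$\|(|\rho^I_t|-q_t\xi)_+\|>2bm.$$
Call a subtree *good* if no element of any of its nodes $I'$ is bad for the node from which $I'$ comes.

*Claim.* Suppose $\operatorname{rk}A\ge d(e+1)$. Suppose also that, in each half of each node $I$, the elements of $A$ which are bad for $I$ form a set of rank less than $e$. Then $A$ contains a good subtree of depth $d$.

This is clear for $d=0$. For $d\ge1$, choose $I$ so that both sets $A\cap I_\pm$ have rank at least $d(e+1)-1$, and delete the elements which are bad for $I$. By (5), both remaining sets have rank at least $(d-1)(e+1)$. Apply induction to each of them and take the union. This proves the claim.

Fix an integer $r>M/(bm)$. Given $d$, put $e_0=0$ and $e_{i+1}=d(e_i+1)$, and take an $(M,m)$-system of depth $e_r$. We show that it has a good subtree of depth $d$ for some $\xi$ with $\|\xi\|\le rm$.

Suppose that $i<r$ and that we have $A$ and $\xi$ with
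$$\operatorname{rk}A\ge e_{r-i},\qquad\|\xi\|\le im,\qquad\|H_t\wedge q_t\xi\|\ge ibm\quad(t\in A).\tag{6}$$
For $i=0$ we can take $A=L$ and $\xi=0$. If the claim applies with $e=e_{r-i-1}$, we are done. Otherwise there are a node $I$ and a set $A'\subset A$ of rank at least $e_{r-i-1}$, lying in one half of $I$, whose elements are bad for $I$. Put
$$u=\max A',\qquad\xi'=q_u\xi+|\rho^I_u|.$$
Let $t\in A'$, and write $h=|\rho^I_t|$ and $g=q_t|\rho^I_u|$. By (2), $\rho^I_t=p_t\rho^I_u$, so (1) gives $\|(h-g)_+\|\le bm$. Pointwise,
$$H_t\wedge q_t\xi'-H_t\wedge q_t\xi=(H_t-q_t\xi)_+\wedge g\ \ge\ (h-q_t\xi)_+-(h-g)_+.$$
The sum of the right side over $\Gamma_t$ is at least $bm$. So $A'$ and $\xi'$ satisfy (6) with $i+1$ in place of $i$. Since (6) with $i=r$ contradicts $\|H_t\|\le M$, the process stops, and we obtain the desired good subtree.

Restrict the system to this subtree. For each of its nodes $I$, let $u=\max I$, and let $\tau$ be $\rho^I_u$ truncated pointwise at $\pm q_u\xi$. Then $\|\rho^I_u-\tau\|\le2bm$ and $\|\tau\|\le m$.

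Distribute each value of $\tau$ among the descendants in proportion to $\xi$. This gives $\tau^I$, at the level of $\xi$, with
$$q_u\tau^I=\tau,\qquad|\tau^I|\le\xi,\qquad\|\tau^I\|\le m.$$
Put $\tilde\rho^I_t=\rho^I_t-p_t\tau^I$ for $t\in I$. These vectors still satisfy (2). By (1), $\|\tilde\rho^I_u\|\le3bm$, and so by (2),
$$\|\tilde\rho^I_t\|\le3b(1+b)m+2\le m/3+2.$$
Moreover, $|p_t\tau^I|\le\sum_\gamma\xi(\gamma)|p_t\delta_\gamma|$. The right side does not depend on $I$ and has norm at most $(1+b)rm$. So we can take $M'=M+(1+b)rm$, which does not depend on $d$. ∎

**Step 4.** *An $(M,4)$-system has depth at most $2M$.*

**Proof.** Let $I$ be a node and $n=n(I)$. Let $y\in\ell_\infty(\Gamma_n)$ equal $\pm1$ at $\sigma_{n-1}^\pm$ and $0$ elsewhere. By (2), $\langle p_n\rho^I_t,y\rangle$ is constant in $t$ on each half of $I$, and the two constants differ by $2$. So on one of the halves its modulus is at least $1$. By (1), on that half,
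$$|\langle q_n\rho^I_t,y\rangle|\ge1-4b>1/2.$$
Starting from $L$ and always passing to such a half, we reach $t$ for which this holds for all $d$ nodes containing $t$. Thus $H_t$ has mass at least $1/2$ on each of $d$ disjoint sets $G_{n(I)}\cap\Gamma_t$. Hence $d\le2M$. ∎

Suppose now that all operators from $E$ to the space $Y$ of Step 2 extend. Then there are $(M,M)$-systems of every depth. Finitely many applications of Step 3 give $(M'',4)$-systems of every depth for some $M''$, contrary to Step 4. This proves Theorem 3. ∎

## 6. Concluding Remarks and Problems.

The $\varepsilon$ in Theorem 1 cannot be removed, even when $\eta=0$. The following example answers Problem 4.6 of [JZ2]. It resembles the hyperplane example for $c_0$ in [JZ1].

**Proposition 6.1.** *The weak$^*$-closed hyperplane $E=\ker z$ of $\ell_1$, where $z=(2^{-i})$, fails the $1$-E.P.*

**Proof.** Obtain $\phi_n$ from $0$, and $\psi_n$ from $z$, by changing the coordinates $n$ and $n+1$ to $1$ and $-1$. Adding a nonzero multiple of $z$ takes either functional out of $\operatorname{Ball}\ell_\infty$. So a map $s$ as in Zippin's criterion with $\lambda=1$ must satisfy $s(\phi_n|_E)=\phi_n$ and $s(\psi_n|_E)=\psi_n$. Both restrictions tend weak$^*$ to $0$, while $\phi_n\to0$ and $\psi_n\to z$. Hence $s$ is not continuous. ∎

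As noted in [Ka1], the necessary condition proved there is satisfied by certain spaces of Bourgain and Rosenthal which fail the Radon–Nikodým property. The next result excludes these spaces.

**Proposition 6.2.** *If $(E,\ell_1)$ has the E.P., then $\ell_1/E$ has the Radon–Nikodým property.*

**Proof.** Take $s$ from Zippin's criterion, and put $D(\phi)=s(\phi|_E)-\phi\in(\ell_1/E)^*$ for $\phi\in\operatorname{Ball}\ell_\infty$. Let $C\subset\ell_1/E$ be nonempty, closed, bounded and convex. Let $\delta$ be the supremum of $D(\phi)(w)$ over all $\phi$ and all $w\in C$. By continuity there are $n$ and $\phi=\phi P_n$ for which the slice
$$\Sigma=\{w\in C:\ D(\phi)(w)>\delta-\varepsilon\}$$
is nonempty.

If $g\in\operatorname{Ball}E^\perp$ vanishes on $Z_n$, then $\|\phi-g\|\le1$ and $D(\phi-g)=D(\phi)+g$. Hence $g<\varepsilon$ on $\Sigma$. So $\Sigma$ lies within $\varepsilon$ of the image of $Z_n$. It is therefore covered by finitely many closed convex sets $C_1,\dots,C_r\subset C$ of diameter less than $5\varepsilon$.

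Let $j\ge1$ be least such that $C$ is the closed convex hull of $(C\setminus\Sigma)\cup C_1\cup\dots\cup C_j$. Then $C$ is the closed convex hull of $C_j$ and a proper closed convex subset of $C$. By the Asplund–Namioka–Bourgain lemma [Bou, Theorem 3.4.1], a set of this form has a slice of diameter less than $5\varepsilon$. Thus $C$ is dentable. ∎

Theorem 3 shows that the class in the first problem below is strictly larger than the class given by Theorem 2 with $\mu=1$.

**Problem 6.1.** Describe isomorphically the spaces $\ell_1/E$ for which $(E,\ell_1)$ has the E.P.

**Problem 6.2.** Suppose all operators from $E\subset\ell_1$ into isometric $L_1$-preduals extend to $\ell_1$. Does (ii) of Theorem 2 hold with $\mu=1$?

**Problem 6.3.** In Theorem 2, can $F$ be chosen so that $\ell_1/F$ is isomorphic to $\ell_1/E$?

## References

[BL] Y. Benyamini and J. Lindenstrauss, *A predual of $\ell_1$ which is not isomorphic to a $C(K)$ space,* Israel J. Math. 13 (1972), 246–254.

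[BD] J. Bourgain and F. Delbaen, *A class of special $\mathcal L_\infty$ spaces,* Acta Math. 145 (1980), 155–176.

[BP] J. Bourgain and G. Pisier, *A construction of $\mathcal L_\infty$-spaces and related Banach spaces,* Bol. Soc. Brasil. Mat. 14 (1983), 109–123.

[Bou] R. D. Bourgin, *Geometric aspects of convex sets with the Radon–Nikodým property,* Lecture Notes in Math. 993, Springer-Verlag (1983).

[CM] J. M. F. Castillo and Y. Moreno, *Extensions by spaces of continuous functions,* arXiv:math/0410256.

[CMS] J. M. F. Castillo, Y. Moreno and J. Suárez, *On Lindenstrauss–Pełczyński spaces,* arXiv:math/0502081.

[JRZ] W. B. Johnson, H. P. Rosenthal and M. Zippin, *On bases, finite dimensional decompositions and weaker structures in Banach spaces,* Israel J. Math. 9 (1971), 488–506.

[JZ1] W. B. Johnson and M. Zippin, *Extension of operators from subspaces of $c_0(\Gamma)$ into $C(K)$ spaces,* Proc. AMS 107 (1989), 751–754.

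[JZ2] W. B. Johnson and M. Zippin, *Extension of operators from weak$^*$-closed subspaces of $\ell_1$ into $C(K)$ spaces,* Studia Math. 117 (1995), 43–55.

[Ka1] N. J. Kalton, *On subspaces of $c_0$ and extension of operators into $C(K)$-spaces,* Quart. J. Math. 52 (2001), 313–328.

[Ka2] N. J. Kalton, *Extension of linear operators and Lipschitz maps into $C(K)$-spaces,* New York J. Math. 13 (2007), 317–381.

[LR] J. Lindenstrauss and H. P. Rosenthal, *The $\mathcal L_p$ spaces,* Israel J. Math. 7 (1969), 325–349.

[Wer] D. Werner, *Nigel Kalton's work in isometrical Banach space theory,* arXiv:1103.3153.

[Zip] M. Zippin, *A global approach to certain operator extension problems,* Lecture Notes in Math. 1470, Springer-Verlag (1991), 78–84.
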